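\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Quasi-$F$-split heights of Fano threefolds}
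\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that exactly two smooth Fano threefolds in positive characteristic fail to be quasi-$F$-split: the Fermat quartic in characteristic three and the Fermat sextic double solid in characteristic five. We also show that a positive integer $h$ is the quasi-$F$-split height of a smooth Fano threefold of characteristic $p$ if and only if $p^{h-1}\leq 11$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. A smooth Fano threefold $X$ over $k$ is called \emph{prime} if $\Pic X=\Z K_X$, and its \emph{genus} $g$ is given by $(-K_X)^3=2g-2$. Kawakami and Tanaka showed that $X$ is quasi-$F$-split whenever it is not prime \cite[Theorem E]{KT2}, and used this to obtain liftability and vanishing theorems. We settle the question of quasi-$F$-splitting for all smooth Fano threefolds.

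\begin{theo}\label{A}
A smooth Fano threefold $X$ over $k$ fails to be quasi-$F$-split if and only if one of the following holds.
\begin{enumerate}
\item $p=3$ and $X\simeq\{x_1^4+x_2^4+x_3^4+x_4^4+x_5^4=0\}\subset\P^4$.
\item $p=5$ and $X\simeq\{x_1^6+x_2^6+x_3^6+x_4^6+y^2=0\}\subset\P(1,1,1,1,3)$.
\end{enumerate}
\end{theo}

In particular, there is no exception in characteristic two. By \cite[Corollary 7.6]{QFS3}, all smooth Fano threefolds but these two are even globally quasi-$F$-regular.

\subsection{Heights}
Yobuko's height $\hgt(X)\in\Z_{>0}\cup\{\infty\}$ is finite exactly when $X$ is quasi-$F$-split, and equals $1$ exactly when $X$ is $F$-split \cite{Yob}. Smooth del Pezzo surfaces have height at most two \cite{KTY2}. In dimension three, larger finite heights appear, and we determine where.

\begin{theo}\label{B}
Let $X$ be a quasi-$F$-split smooth Fano threefold over $k$. Then $\hgt(X)\leq2$, unless $X$ is prime and $(g,p,\hgt(X))$ is one of
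\[
(2,2,3),\quad(2,2,4),\quad(2,3,3),\quad(3,2,3),\quad(4,2,3).
\]
Each of these five triples occurs.
\end{theo}

\begin{theo}\label{C}
Let $h$ be a positive integer. There exists a smooth Fano threefold of height $h$ over $k$ if and only if $p^{h-1}\leq 11$.
\end{theo}

\subsection{Earlier work}
The closest result is due to Tanaka \cite{Tan26}. He proved that every smooth Fano threefold is quasi-$F$-split if $p>5$ and $F$-split if $p>11$. He also showed that one which is not quasi-$F$-split is prime with
\[
(g,p)\in\{(2,2),(2,3),(2,5),(3,2),(3,3),(4,2)\}
\]
\cite[Theorem 3.5]{Tan26}. The ``if'' part of Theorem \ref{A} is known, by a criterion of Kawakami, Takamatsu and Yoshikawa (see \cite{KTY1}, \cite{KTY2} and \cite[Example 8.7]{KT2}). The new part is that four of the six pairs carry no exception and the other two carry only one each.

\begin{rem}
Our proof does not use the results of \cite{Tan26}, nor the description of prime Fano threefolds of genus $g\geq6$ by homogeneous spaces. We do not decide exactly which families contain a member of height two. For $g\in\{7,8,9,12\}$, \cite[Theorem 1.4]{Tan26} gives $F$-splitting for $p>2$, whereas our argument gives it for $p>3$.
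\end{rem}

\subsection{Strategy of the proof}
The criterion used in \cite{KT2} and \cite{Tan26}, which comes from \cite[Theorem F]{QFS1}, asks that $H^2(X,\Omega^1_X(-p^iK_X))=0$ for all $i>0$. This is not available for the six pairs above. We proceed in three steps.

(A) To a non-$F$-split $X$ we attach a single class $\gamma_X\in H^2(X,\Omega^1_X(pK_X))$, in the spirit of the $a$-number of van der Geer and Katsura \cite{GK}. For prime $X$ with $(g,p)\neq(2,2)$, the height is finite if and only if $\gamma_X\neq0$. The class is computable, and it can vanish only for the two Fermat threefolds.

(B) If the anticanonical model is cut out by equations of degree at most $d$, a vanishing theorem bounds a finite height $h$ by $p^{h-1}<2d$. For $d=2$, the borderline case rests on an argument of Gulliksen about Koszul homology.

(C) For $(g,p)=(2,2)$ and for the examples, we use a dual form of the Fedder type criterion of \cite{KTY1}. As in Bhatt and Singh's work on $F$-pure thresholds \cite{BS}, differentiation brings in the Jacobian ideal.

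\section{Preliminaries}

\subsection{Notation}
\begin{enumerate}
\item $X$ always denotes a smooth Fano threefold over $k$. We set $\cO_X(1):=\omega_X^{-1}$ and $\mathcal G(m):=\mathcal G\otimes\cO_X(m)$ for every $\cO_X$-module $\mathcal G$. Thus $(F_*\mathcal G)(m)=F_*(\mathcal G(pm))$, where $F$ is the absolute Frobenius.
\item $\hgt(X)$ is the infimum of the integers $n>0$ for which the restriction $W_n\cO_X\to\cO_X$ factors $W_n\cO_X$-linearly through $F\colon W_n\cO_X\to F_*W_n\cO_X$.
\item We use Akizuki--Nakano vanishing (\cite{KT1}, \cite[Theorem B]{KT2}):
\begin{equation}\label{ANV}
H^j(\Omega_X^i(-m))=0\qquad(i+j<3,\ m>0).
\end{equation}
Together with Serre duality, it gives
\begin{equation}\label{Kod}
\begin{aligned}
H^1(\cO_X(m))=H^2(\cO_X(m))&=0\qquad(m\in\Z),\\
H^3(\cO_X(m))&=0\qquad(m\geq0).
\end{aligned}
\end{equation}
\end{enumerate}

\subsection{Anticanonical rings}
By \eqref{Kod}, $A:=\bigoplus_mH^0(\cO_X(m))$ is a Gorenstein domain of dimension four with canonical module $A(-1)$. Write $A=S/I$, where $S=k[x_1,\dots,x_N]$, $\deg x_i=w_i$ and $N$ is minimal. Set $\m:=(x_1,\dots,x_N)$.

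\begin{dfn}
We say that $X$ is \emph{of type (CI)} if it is prime and $g\leq4$. We then set $d:=6,4,3$ for $g=2,3,4$, respectively. We say that $X$ is \emph{of type (Q)} if $|-K_X|$ embeds $X$ as a scheme-theoretic intersection of quadrics. We then set $d:=2$.
\end{dfn}

If $X$ is prime, then $|-K_X|$ is base point free, it is very ample for $g\geq4$, and $X$ is of type (Q) for $g\geq5$ \cite{FanoI}.

\begin{lem}\label{ring}
Let $X$ be of type (CI) or (Q).
\begin{enumerate}
\item We may assume that $x_1,\dots,x_4$ have degree one and form an $A$-regular sequence. The ring $\overline A:=A/(x_1,\dots,x_4)$ vanishes in degrees $>3$.
\item In type (CI), $I$ is generated by a regular sequence, and $X$ is one of
\[
X_6\subset\P(1^4,3),\quad X_4\subset\P^4,\quad X_{2,4}\subset\P(1^5,2),\quad X_{2,3}\subset\P^5.
\]
A variable $y$ of degree $>1$ appears only in the equation of degree $d$, and this equation contains $y^2$.
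\item In type (Q), all $w_i$ equal $1$, the minimal generators of $I$ have degree $\leq3$, and their syzygies are generated in degrees $\leq4$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $|-K_X|$ is base point free, four general elements of $A_1$ form a regular sequence. The quotient is Gorenstein of length $2g-2$ with socle in degree $3$, so its Hilbert function is $(1,g-2,g-2,1)$. This proves (1). If $-K_X$ is very ample, then $A$ is generated by $A_1$, by Noether's theorem for a general curve section.

For $g=2$ we get $\overline A=k[y]/(y^2)$. For $g=3$ we get $k[x]/(x^4)$ or $k[x,y]/(x^2,y^2)$. For $g=4$ the ring is Gorenstein of codimension two, hence a complete intersection of type $(2,3)$. Lifting these presentations gives (2).

In type (Q) the codimension $c=g-2$ is at least $3$, because $X_4$ and $X_{2,3}$ are not cut out by quadrics. The space $\Tor^S_i(A,k)_j$ is dual to $\Tor^S_{c-i}(A,k)_{c+3-j}$. As $I$ contains no linear form, the latter vanishes for $i<c$ and $j\geq i+3$. This proves (3).
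\end{proof}

\subsection{A Fedder type criterion}
Let $E:=H^N_\m(S)$. It has a basis consisting of the monomials in which every exponent is negative. Put $\varepsilon:=(x_1\cdots x_N)^{-1}$. Frobenius acts injectively on $E$, and $F^n(\varepsilon)$ has annihilator $\m^{[p^n]}$. The derivations $\partial_i=\partial/\partial x_i$ act on $E$ and kill $F(E)$.

For $a\in S$ with terms $M_1,\dots,M_r$, set $\Delta(a):=\frac1p\bigl((\sum M_j)^p-\sum M_j^p\bigr)$, where the division is carried out in $\Z[M_1,\dots,M_r]$. Lift $a$ to $\tilde a\in W(k)[x_1,\dots,x_N]$ with Teichm\"uller coefficients, and let $\varphi$ be the Frobenius lift with $\varphi(x_i)=x_i^p$. From $\tilde a^p\equiv\varphi(\tilde a)+p\Delta(a)\bmod p^2$ we get
\begin{align}
\Delta(ab)&\equiv a^p\Delta(b)+b^p\Delta(a)\pmod{F(S)},\label{prod}\\
\partial_i\Delta(a)&=a^{p-1}\partial_ia-x_i^{p-1}(\partial_ia)^p.\label{der}
\end{align}

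Let $X$ be of type (CI), with equations $f_1,\dots,f_c$, and set $f:=f_1\cdots f_c$. Let $\Tr$ be the standard generator of the $F_*S$-module $\Hom_S(F_*S,S)$. Put $\theta(a):=\Tr(\Delta(f^{p-1})a)$, and define an increasing sequence of ideals by
\[
I_1:=(f^{p-1})+I^{[p]},\qquad I_{n+1}:=\theta(F_*I_n\cap\Ker\Tr)+I_1.
\]

\begin{thm}[Kawakami--Takamatsu--Yoshikawa]\label{KTY}
$\hgt(X)=\inf\{n\mid I_n\not\subset\m^{[p]}\}$.
\end{thm}

This is the version of \cite[Theorem A]{KTY1} for weighted complete intersections, proved in the same paper. See also \cite[Proposition 3.9 and Remark 3.11]{KTY2}. We use it in the following form.

\begin{lem}\label{dual}
We have $\hgt(X)>n$ if and only if there are $\xi_1,\dots,\xi_n\in E$ with
\[
\xi_1=F(\varepsilon),\qquad I_1\xi_i=0\ \ (i\leq n),\qquad \xi_{i+1}\in\Delta(f^{p-1})F(\xi_i)+F(E)\ \ (i<n).
\]
They may be taken homogeneous, with $\deg\xi_{i+1}=p\deg\xi_i+p(p-1)\deg f$.
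\end{lem}

\begin{proof}
Write $\Delta=\Delta(f^{p-1})$. There are $F_*S$-linear isomorphisms
\[
F_*E\simeq F_*S\otimes_SE\simeq\Hom_S(F_*S,E),
\]
under which $bF(\xi)$ corresponds to $a\mapsto\Tr(ab)\xi$. An element is killed by an ideal $J$ exactly when the corresponding map vanishes on $F_*J$.

Since $E$ is injective, the map $a\mapsto\Tr(\Delta a)\xi$ vanishes on $F_*I_n\cap\Ker\Tr$ if and only if it agrees on $F_*I_n$ with $a\mapsto\Tr(a)\zeta$ for some $\zeta\in E$. Hence $I_{n+1}\xi=0$ if and only if $I_1\xi=0$ and $I_n\xi'=0$ for some $\xi'\in\Delta F(\xi)+F(E)$. By Theorem \ref{KTY}, $\hgt(X)>n$ means $I_nF(\varepsilon)=0$, so induction gives the first assertion. For the second, pass to homogeneous components.
\end{proof}

\section{Heights via Cartier operators}

\subsection{The obstruction class}
Let $B_n\Omega^i_X\subset Z_n\Omega^i_X\subset F^n_*\Omega^i_X$ be the usual locally free sheaves attached to the Cartier operator $C$ (see \cite[Section 2.2]{KT2}). We abbreviate $B_n:=B_n\Omega_X^1$ and $Z_n:=Z_n\Omega^1_X$, so that $Z_0=\Omega^1_X$. There are exact sequences
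\begin{gather}
0\to B_1\Omega^i_X\to Z_1\Omega^i_X\to\Omega^i_X\to0,\label{c1}\\
0\to Z_n\Omega^i_X\to F_*Z_{n-1}\Omega^i_X\to B_1\Omega^{i+1}_X\to0,\label{c2}\\
0\to B_{n+1}\to B_1\oplus F_*Z_n\to F_*\Omega^1_X\to0.\label{c3}
\end{gather}
The last one says that $B_{n+1}$ is the inverse image of $B_1$ under the surjection $F_*C^n\colon F_*Z_n\to F_*\Omega^1_X$.

Serre's isomorphism $F_*W_n\cO_X/W_n\cO_X\simeq B_n$ turns restriction into $C$. Therefore $\hgt(X)\leq n$ if and only if the extension $0\to\cO_X\to F_*\cO_X\to B_1\to0$ splits after pullback by $C^{n-1}\colon B_n\to B_1$ (\cite{Yob}, \cite[Section 3]{QFS1}). By Serre duality, this holds if and only if the composite
\begin{equation}\label{crit}
H^2(B_n(-1))\xrightarrow{C^{n-1}}H^2(B_1(-1))\to H^3(\cO_X(-1))\simeq k
\end{equation}
is zero. The second map is injective by \eqref{Kod}.

\begin{dfn}
Suppose that $X$ is not $F$-split. Then $H^2(B_1(-1))$ is one-dimensional. We fix a generator $\beta$ and denote its image in $H^2(\Omega^1_X(-p))$ by $\gamma_X$.
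\end{dfn}

\begin{lem}\label{lift}
Suppose that $X$ is not $F$-split, and let $n\geq0$. Then $\hgt(X)>n+1$ if and only if $\gamma_X$ lies in the image of $C^n\colon H^2(Z_n(-p))\to H^2(\Omega^1_X(-p))$.
\end{lem}

\begin{proof}
By \eqref{crit}, $\hgt(X)>n+1$ means that $\beta$ lifts to $H^2(B_{n+1}(-1))$. Now twist \eqref{c3} by $\cO_X(-1)$ and take cohomology.
\end{proof}

\subsection{A vanishing theorem}
The following argument is Gulliksen's \cite[Proposition 1.4.9]{GL}.

\begin{lem}\label{gull}
Let $P$ be a polynomial ring over $k$, let $\mathfrak n$ be the ideal of the origin, and let $J=(f_1,\dots,f_r)\subset\mathfrak n$. Let $z$ be a $1$-cycle of the Koszul complex of $f_1,\dots,f_r$ with coefficients in $\mathfrak n$. Then no $P$-linear map $\phi\colon H_1(f_1,\dots,f_r;P)\to P/J$ satisfies $\phi([z])=1$.
\end{lem}

\begin{proof}
Extend the Koszul complex to a Tate resolution $(Y,\partial)$ of $P/J$ by adjoining exterior and divided power variables. We include a variable $u$ of degree two with $\partial u=z$.

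Given $\phi$, we construct a $P$-linear derivation $\vartheta$ of $Y$ of degree $-2$, compatible with divided powers and commuting with $\partial$. It is zero on the variables of degree one. For a variable $v$ of degree two, let $\vartheta(v)\in P$ lift $\phi([\partial v])$, with $\vartheta(u)=1$. For a variable $v$ of degree three, $\partial^2v=0$ implies $\vartheta(\partial v)\in J$. For one of higher degree, $\vartheta(\partial v)$ is, by induction, a cycle of positive degree. In both cases we may choose $\vartheta(v)$ with $\partial\vartheta(v)=\vartheta(\partial v)$.

The divided power $u^{(n)}$ is a cycle of $Y/\mathfrak nY$. It is not a boundary, because $\vartheta^n(u^{(n)})=1$. Hence $\Tor^P_{2n}(P/J,k)\neq0$ for every $n$, which is absurd.
\end{proof}

\begin{prop}\label{van}
Let $X$ be of type (CI) or (Q). Then the following hold.
\begin{enumerate}
\item $H^1(\Omega^2_X(-m))=0$ for $m\geq d$.
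\item $H^2(\Omega^1_X(-m))=0$ for $m\geq 2d$.
\end{enumerate}
\end{prop}

Part (1), and part (2) in type (CI), are essentially contained in \cite[Section 3]{Tan26} and \cite[Section 6]{KT2}. We prove all cases together.

\begin{proof}
By Serre duality, we have to show the vanishing of $H^2(\Omega^1_X(m))$ and of $H^1(\Omega^2_X(m))$, respectively.

The punctured cone $U=\Spec A\setminus\{\m\}$ is a $\mathbb G_m$-torsor over $X$. Hence contraction with the Euler vector field is a surjection $\Omega^1_U\to\cO_U$, whose kernel is the pullback of $\Omega^1_X$. Let $\cN$ be the sheaf on $X$ associated with $I/I^2$, and set $\cV:=\bigoplus_i\cO_X(-w_i)$. The conormal sequence of $U$ in $\Spec S$ yields exact sequences of vector bundles
\begin{equation}\label{conormal}
0\to\cM\to\cV\xrightarrow{(w_ix_i)}\cO_X\to0,\qquad 0\to\cN\to\cM\to\Omega^1_X\to0.
\end{equation}
By \eqref{Kod}, $H^2(\cM(t))=0$ for all $t$. Since $\cN(d)$ is globally generated, $H^3(\cN(m))=0$ for $m\geq d$. This proves (1).

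Let us show (2). Fix $m\geq2d$. We have an exact sequence
\[
0\to D^2\cN\to\cN\otimes\cM\to\textstyle\bigwedge^2\cM\to\Omega^2_X\to0,
\]
where $D^2\cN\subset\cN\otimes\cN$ is generated by the local sections $v\otimes v$. The sheaf $(D^2\cN)(2d)$ is globally generated, so $H^3((D^2\cN)(m))=0$. It remains to prove
\[
\text{(i) } H^1((\textstyle\bigwedge^2\cM)(m))=0,\qquad\text{(ii) } H^2(\cN\otimes\cM(m))=0.
\]

(i) By the sequence $0\to\bigwedge^2\cM\to\bigwedge^2\cV\to\cM\to0$, this group is the degree $m$ part of the Koszul homology $H_1(w_1x_1,\dots,w_Nx_N;A)$. The latter is a subquotient of $\bigoplus_{i>4}\overline A(-w_i)$, so it lives in degrees $\leq3+\max w_i$. In type (CI) this bound is less than $2d$. In type (Q) the module is $\Tor^S_1(A,k)$, which lives in degrees $\leq3$ by Lemma \ref{ring}(3).

(ii) In type (CI), $\cN$ is a direct sum of sheaves $\cO_X(t)$, and we are done. Assume that $X$ is of type (Q). Let $f_1,\dots,f_r$ be minimal homogeneous generators of $I$, and set $H:=H_1(f_1,\dots,f_r;S)$. This $A$-module is generated in degrees $\leq4$ by Lemma \ref{ring}(3), and there is an exact sequence
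\[
H\to\textstyle\bigoplus_jA(-\deg f_j)\to I/I^2\to0.
\]
As $H^2(\cM(t))=0$ for all $t$, it suffices to show that $H^3(\widetilde H\otimes\cM(m))=0$. Dually, we need $\Hom(\widetilde H,\cM^\vee(-m-1))=0$. By \eqref{Kod} and \eqref{conormal},
\[
T:=\textstyle\bigoplus_tH^0(\cM^\vee(t-1))=A^{\oplus N}/A\cdot(x_1,\dots,x_N).
\]
A nonzero homomorphism would therefore give a nonzero graded map $H\to T(-m)$. Since $m\geq4$, this forces $m=4$, and some class $[z]$ of degree $4$ has nonzero image in $T_0=k^N$. After renumbering and scaling, the first coordinate of this image is $1$. Composing with the first projection $T\to A/x_1A$, we get a map $H/x_1H\to A/x_1A$ that sends $[z]$ to $1$.

Now $x_1$ is a nonzerodivisor on $A$, so $H/x_1H=H_1(f_1,\dots,f_r;S/x_1S)$. The coefficients of $z$ lie in $\m$ by the minimality of the $f_j$. This contradicts Lemma \ref{gull}.
\end{proof}

\subsection{The bound}

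\begin{prop}\label{bound}
Let $X$ be of type (CI) or (Q), and suppose that $X$ is not $F$-split.
\begin{enumerate}
\item If $p\geq d$, then $\gamma_X\neq0$.
\item If $p^2\geq d$ and $\gamma_X\neq0$, then $h:=\hgt(X)$ is finite and $p^{h-1}<2d$.
\end{enumerate}
In particular, in type (Q) we have $h=2$ and $p\leq3$.
\end{prop}

\begin{proof}
Let $m>0$ satisfy $pm\geq d$. We have $H^0(B_1\Omega^3_X(-m))\subset H^0(\omega_X(-pm))=0$. Hence \eqref{c2} and Proposition \ref{van}(1) give $H^1(Z_1\Omega^2_X(-m))=0$. By \eqref{c1} and \eqref{ANV}, we get $H^1(B_1\Omega^2_X(-m))=0$. Applying \eqref{c2} repeatedly, we obtain injections
\begin{equation}\label{inj}
H^2(Z_n(-m))\hookrightarrow H^2(Z_{n-1}(-pm))\hookrightarrow\cdots\hookrightarrow H^2(\Omega^1_X(-p^nm)).
\end{equation}

(1) The map $H^2(B_1(-1))\to H^2(Z_1(-1))$ is injective by \eqref{c1} and \eqref{ANV}. Now use \eqref{inj} with $m=n=1$.

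(2) Take $m=p$. If $p^{n+1}\geq2d$, then $H^2(Z_n(-p))=0$ by \eqref{inj} and Proposition \ref{van}(2), so $h\leq n+1$ by Lemma \ref{lift}. Thus $h$ is finite, and taking $n=h-2$ shows that $p^{h-1}<2d$.
\end{proof}

\section{Prime Fano threefolds with $g\leq4$}

\subsection{Vanishing of the obstruction class}

\begin{lem}\label{formula}
Let $X$ be of type (CI) and not $F$-split. If $\gamma_X=0$, then $f^{p-1}/f_j\in\m^{[p]}$ for every $j$.
\end{lem}

\begin{proof}
We use \v Cech complexes with respect to $x_1,\dots,x_4$, with differential $\delta$. Choose $s\in S_{x_1x_2x_3x_4}$ of degree $-1$ representing the image $\eta$ of $\beta$ in $H^3(\cO_X(-1))=H^4_\m(A)_{-1}$. Since $F(\eta)=0$, we can write
\[
s^p=\delta t+e,
\]
where $t$ is a cochain of $S$ of degree $-p$ and $e\in I_{x_1x_2x_3x_4}$.

The class $\gamma_X$ is represented by $\mathrm dt$. By Euler's formula, $\mathrm dt$ is a cochain of $\cM(-p)$, and there $\delta(\mathrm dt)=-\mathrm de$. Hence the connecting map $H^2(\Omega^1_X(-p))\to H^3(\cN(-p))$ sends $\gamma_X$ to $-[e]$. As $\gamma_X=0$, it follows that $[s^p]=0$ in $H^4_\m(S/I^2)$. The same then holds in $H^4_\m(S/I')$, where $I'$ is generated by $f_j^2$ and the $f_i$ with $i\neq j$.

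For $J\in\{I,I^{[p]},I'\}$, the Koszul resolution identifies $H^4_\m(S/J)$ with $\Ann_E(J)$. Under these identifications:
\begin{itemize}
\item the socle element $\eta$ becomes a nonzero multiple of $\varepsilon$;
\item the $p$-th power map $S/I\to S/I^{[p]}$ induces $F$;
\item the surjection $S/I^{[p]}\to S/I'$ induces multiplication by $f^{p-1}/f_j$.
\end{itemize}
Thus $(f^{p-1}/f_j)F(\varepsilon)=0$, as required.
\end{proof}

\begin{prop}\label{fermat}
Let $X$ be of type (CI) and not $F$-split. If $\gamma_X=0$, then $X$ is one of the two threefolds in Theorem \ref{A}.
\end{prop}

\begin{proof}
In variables of degree one, a form of degree $p+1$ in $\m^{[p]}$ can be written as $\sum c_{ij}x_i^px_j$. If it defines a smooth hypersurface, then $(c_{ij})$ is invertible. By the Lang--Steinberg theorem, $(c_{ij})={}^tP^{(p)}P$ for an invertible matrix $P$, so the form is equivalent to the Fermat form (cf.\ \cite{Bea}).

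We have $p<d$ by Proposition \ref{bound}(1). We apply Lemma \ref{formula} to each model in Lemma \ref{ring}(2).

\emph{$X_{2,3}$ and $X_{2,4}$.} Let $f_1$ be the quadric, which is irreducible. If $p=2$, then $f_1=f/f_2\in\m^{[2]}$, so $f_1$ is a square. This is impossible. If $p=3$, then $X=X_{2,4}$ and $f_1^2f_2\in\m^{[3]}$. The coefficient of $y^2$ gives $f_1^2\in\m^{[3]}$. But $f_1=x_1x_2+q(x_3,x_4,x_5)$ in suitable coordinates, so $f_1^2$ contains $x_1^2x_2^2$, a contradiction.

\emph{$X_4$.} Here $f^{p-2}\in\m^{[p]}$. This excludes $p=2$. For $p=3$ it shows that $X$ is the Fermat quartic.

\emph{$X_6$.} Again $f^{p-2}\in\m^{[p]}$. This excludes $p=2$, and also $p=3$ because $f$ contains $y^2$. For $p=5$ we may write $f=y^2+b$, where $b(x_1,\dots,x_4)$ defines a smooth sextic surface. The coefficient of $y^4$ in $f^3$ is $3b$. Hence $b\in\m^{[5]}$, and $b$ is equivalent to the Fermat form.
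\end{proof}

\subsection{Sextic double solids in characteristic two}
The hypothesis $p^2\geq d$ of Proposition \ref{bound}(2) fails only for $(g,p)=(2,2)$, which we now assume. We write $f=y^2+ay+b$ with $a,b\in k[x_1,\dots,x_4]$ and $y=x_5$. Set
\[
L:=\{\xi\in E\mid f\xi=(\partial_1f)\xi=\dots=(\partial_5f)\xi=0\}.
\]

\begin{lem}\label{jac}
\begin{enumerate}
\item $L$ vanishes in degrees $\leq-24$.
\item Let $\xi_1,\dots,\xi_n$ be a homogeneous sequence as in Lemma \ref{dual}. Then $\xi_r\in L$ and $\deg\xi_r=-12-2^r$ for $r\leq n$, and
\begin{equation}\label{dxi}
\partial_i\xi_{r+1}=f\,(\partial_if)\,F(\xi_r)\qquad(r<n).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $H^3(\cO_X(t))=\Ann_E(f)_{t-6}$ and $\cN=\cO_X(-6)$. Hence $L_{-m-12}$ is the kernel of $H^3(\cN(-m))\to H^3(\cV(-m))$. By \eqref{Kod} and \eqref{conormal}, this kernel is the image of $H^2(\Omega^1_X(-m))$. It vanishes for $m\geq12$ by Proposition \ref{van}(2).

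(2) The degrees follow from $\deg\varepsilon=-7$. Differentiating $f\xi_1=0$ gives $\xi_1\in L$. Suppose that $\xi_r\in L$ and $r<n$. Then $f^2$ and $(\partial_if)^2$ kill $F(\xi_r)$, so \eqref{der} gives \eqref{dxi}. Therefore
\[
0=\partial_i(f\xi_{r+1})=(\partial_if)\xi_{r+1}+f^2(\partial_if)F(\xi_r)=(\partial_if)\xi_{r+1}.\qedhere
\]
\end{proof}

\begin{prop}\label{two}
If $X$ is prime and $(g,p)=(2,2)$, then $\hgt(X)\leq4$.
\end{prop}

\begin{proof}
Otherwise, Lemma \ref{dual} gives a homogeneous sequence $\xi_1,\dots,\xi_4$. We have $\xi_4\in L_{-28}=0$. Choose $r\leq3$ with $\xi_r\neq0$ and $\xi_{r+1}=0$. By \eqref{dxi}, $fF(\xi_r)$ belongs to $L$. Its degree is $-18-2^{r+1}$.

Suppose that $r\geq2$. Then $fF(\xi_r)=0$ by Lemma \ref{jac}(1). Differentiating, we get $F(\xi_r)\in L$, and so $F(\xi_r)=0$ for the same reason. This contradicts $\xi_r\neq0$.

Hence $r=1$, and \eqref{dxi} for $i=5$ reads $(y^2+ay+b)a\in\m^{[4]}$. The coefficient of $y^2$ gives $a\in\m^{[4]}$. As $\deg a=3$, we get $a=0$. Since $X$ is smooth, the quintics $\partial_1b,\dots,\partial_4b$ have no common zero on $\P^3$, so they form a regular sequence. This is incompatible with the linear relation $\sum x_i\partial_ib=6b=0$.
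\end{proof}

\section{Fano threefolds that are not prime}

The next result is the optimal quantitative form of \cite[Theorem E]{KT2}. Outside four families it is implicit in the proofs given there. We use the Mori--Mukai numbering.

\begin{prop}\label{nonprime}
If $X$ is not prime, then $\hgt(X)\leq2$.
\end{prop}

\begin{proof}
By \cite[Corollary 2.18]{KT2}, $\hgt(X)\leq2$ under the following condition.
\begin{enumerate}
\item[$(\star)$] Over some $F$-finite extension of $k$, we have $-K_X\sim D+D'$, where $D$ is a regular prime divisor, $D'$ is reduced, $D\cap D'$ is a smooth curve, and $H^1(\cO(-D))=H^1(\cO(-D'))=0$.
\end{enumerate}
Recall that the generic member of a linear system on $X$ is regular away from the base locus (cf.\ \cite[Section 2.3]{KT2}).

\medskip\noindent\textbf{Step 1: Reduction to four families.}
Assume $\rho(X)=1$. If the index is at least three, then $X$ is $\P^3$ or a quadric, hence $F$-split. If $-K_X\sim2H$, then two general members of $|H|$ meet in a smooth curve \cite[Theorem A]{KT3}. Two generic members are then regular along the base locus as well, and they satisfy $(\star)$.

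If $\rho(X)\geq6$, then $X$ is the product of $\P^1$ and a smooth del Pezzo surface. Its height equals that of the surface, which is at most two \cite{KTY2}.

Assume $2\leq\rho(X)\leq5$. We claim that $\hgt(X)\leq2$ unless $X$ is 2-2, 2-6, 2-8, or 3-10 with a wild conic bundle. For $\rho(X)\geq3$, $X$ is $F$-split by \cite[Propositions 3.2, 3.3, 4.4]{KT2}. For imprimitive $X$ with $\rho(X)=2$, the proofs of \cite[Propositions 5.1, 5.2, 5.6]{KT2} show in each case either that $X$ is $F$-split or that $(\star)$ holds. The remaining primitive cases are \cite[Lemmas 5.7, 5.8 and Remark 5.11]{KT2}.

\medskip\noindent\textbf{Step 2: 2-6, 2-8 and wild 3-10.}
The descriptions in \cite[Definition 6.9 and Lemmas 6.12, 6.17, 6.19]{KT2} give the following anticanonical models.
\begin{itemize}
\item For 2-6, a quadric section of the Segre variety $\P^2\times\P^2$, or of the cone over its smooth hyperplane section.
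\item For 2-8, a quadric section of the cone over $\P_{\P^2}(\cO(1)\oplus\cO(2))\subset\P^8$. The latter is a linear section of the Segre variety $\P^2\times\P^3$.
\item For wild 3-10, a complete intersection of divisors of tridegrees $(1,0,1)$, $(0,1,1)$, $(0,0,2)$ in the Segre variety $\P^1\times\P^1\times\P^4$.
\end{itemize}
All of these are of type (Q), so Proposition \ref{bound} applies.

\medskip\noindent\textbf{Step 3: 2-2.}
By \cite[Lemma 6.7]{KT2}, there is a double cover $\pi\colon X\to Y=\P^1\times\P^2$ given by $y^2+ay+b=0$. Here $a$ and $b$ have bidegrees $(1,2)$ and $(2,4)$, and $\omega_X^{-1}=\pi^*\cO_Y(1,1)$.

The ramification locus $R=\{2y+a=0\}$ is not all of $X$. Otherwise $p=2$ and $a=0$, and $\mathrm db$ would be a nowhere vanishing section of $\Omega^1_Y(2,4)$, whereas $c_3(\Omega^1_Y(2,4))=40$.

A general fibre $X_t$ of $X\to\P^1$ is normal (\cite{FS}; see the proof of \cite[Proposition 5.1]{KT2}), and $\dim(R\cap X_t)\leq1$. For a line $\ell\subset\P^2$, the curve $\pi^{-1}(\{t\}\times\ell)$ is singular at $x$ exactly when $x\in R$ and $y\,\mathrm da+\mathrm db$ kills the tangent direction of $\ell$. If $X_t$ is smooth at $x$, this determines $\ell$. A general line avoids the images of the finitely many singular points of $X_t$, and it lies outside this one-parameter family of lines. Thus the curve is smooth for general $(t,\ell)$.

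Consequently, the generic members of $|\pi^*\cO_Y(1,0)|$ and $|\pi^*\cO_Y(0,1)|$ satisfy $(\star)$. The required vanishing is \cite[Lemma 2.12]{KT2}.
\end{proof}

\section{Proofs of the main theorems}

\begin{thm}\label{prime}
Let $X$ be a prime Fano threefold other than the two in Theorem \ref{A}. Then $h:=\hgt(X)$ is finite, and $p^{h-1}$ is at most $11$, $7$, $5$, $3$ for $g=2$, $g=3$, $g=4$, $g\geq5$, respectively.
\end{thm}

\begin{proof}
We may assume that $X$ is not $F$-split. For $g\geq5$, apply Proposition \ref{bound}. For $(g,p)=(2,2)$, apply Proposition \ref{two}. In the other cases $p^2\geq d$, and $\gamma_X\neq0$ by Proposition \ref{fermat}. Proposition \ref{bound}(2) then gives $p^{h-1}\leq2d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The ``only if'' part follows from Proposition \ref{nonprime} and Theorem \ref{prime}. Conversely, both Fermat equations satisfy $f^{p-2}\in\m^{[p]}$. By \eqref{prod}, $\Delta(f^{p-1})\equiv-f^{p(p-2)}\Delta(f)$ modulo $F(S)$, and the right-hand side kills $F^2(\varepsilon)$. Hence we may take $\xi_i=0$ for all $i\geq2$ in Lemma \ref{dual}, and the height is infinite.
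\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{nonprime} and Theorem \ref{prime}, a finite height $\geq3$ is possible only for the five listed triples. They are realised in Examples \ref{e1}--\ref{e4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If $X$ is not prime, then $\hgt(X)\leq2$, and $X$ is $F$-split for $p>5$ by \cite[Theorem G]{KT2}. Together with Theorem \ref{prime}, this proves that $p^{h-1}\leq11$ is necessary.

Conversely, $\P^3$ has height one. For each $p\leq11$, \cite[Examples 8.1, 8.3, 8.4]{KT2} provide a smooth Fano threefold that is not $F$-split, and that is not prime if $p\leq5$. It has height two by Theorems \ref{A} and \ref{B}. The remaining pairs $(p,h)=(2,3),(2,4),(3,3)$ occur by Theorem \ref{B}.
\end{proof}

\section{Examples}

In each example we check that the affine cone has an isolated singularity. The cone is then factorial by Grothendieck's theorem on complete intersections, so $X$ is a smooth prime Fano threefold. The upper bounds for the heights come from Theorem \ref{prime}, and the lower bounds from Lemma \ref{dual}.

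\begin{example}[$g=2$, $p=2$, heights $3$ and $4$]\label{e1}
For $\lambda\in k^\times$, set
\[
f_0:=y^2+x_1^3y+x_1x_2^5+x_1^3x_2^3,\qquad f:=f_0+x_2x_3^5+(\lambda x_1+x_2)x_4^5.
\]
We show that $X=\{f=0\}\subset\P(1^4,3)$ has height $4$ if $\lambda=1$, and height $3$ otherwise.

At a singular point of the cone, $\partial f/\partial y=0$ gives $x_1=0$. The other derivatives give $x_2^5=\lambda x_4^5$, $x_3^5=x_4^5$ and $x_2x_3=0$. So the point is the origin.

We have $f\in\m^{[2]}$. Modulo $\m^{[4]}$, we have $\Delta(f)\equiv G:=x_1^3y^2(y+x_2^3)$ and $fG\equiv0$. Taking $\xi_2=GF^2(\varepsilon)$, we get $\hgt(X)\geq3$. Modulo $\m^{[8]}$, we have $f_0G^2\equiv x_1^6x_2^5y^6(x_1+x_2)$, and hence
\begin{equation}\label{key}
x_2(\lambda x_1+x_2)f_0G^2\equiv(1+\lambda)x_1^7x_2^7y^6\pmod{\m^{[8]}}.
\end{equation}

Let $\lambda=1$. The polynomial $f\Delta(f)$ is a sum of products of three terms of $f$. Such a product lies in $\m^{[8]}$ if two of its factors involve $x_3$, or two involve $x_4$. If two factors come from $f_0$, then its product with $G^2$ has degree at least $36$ in $x_1,x_2,y$, and so lies in $\m^{[8]}$. Each remaining product occurs three times. Therefore
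\[
f\Delta(f)G^2\equiv x_3^5x_4^5\cdot x_2(x_1+x_2)f_0G^2\equiv0\pmod{\m^{[8]}}.
\]
Taking $\xi_3=\Delta(f)F(\xi_2)$, we get $\hgt(X)=4$.

Conversely, suppose that $\hgt(X)=4$, and take a homogeneous sequence $\xi_1,\xi_2,\xi_3$. Then $\xi_2=GF^2(\varepsilon)+F(\zeta)$ with $\deg\zeta=-8$, so $x_3x_4\zeta=0$. By Lemma \ref{jac}, $(\partial_3f)\xi_3=0$. Applying $\partial_4$ and using \eqref{dxi}, we get
\[
0=f(\partial_3f)(\partial_4f)F(\xi_2)=x_3^4x_4^4\cdot x_2(\lambda x_1+x_2)f_0G^2F^3(\varepsilon).
\]
By \eqref{key}, $\lambda=1$.
\end{example}

\begin{example}[$g=2$, $p=3$, height $3$]\label{e2}
Let $f:=y^2+b$ and $b:=b_0+M+M'$, where
\[
b_0:=x_1^6+x_1^4x_2^2+x_1^2x_2^4-x_2^6,\qquad M:=x_1x_3^5,\qquad M':=x_2x_4^5.
\]
At a singular point of the cone we have $y=x_1x_3=x_2x_4=0$, and hence $b_0=0$. If $x_1x_2=0$, then $x_1=x_2=0$, and $\partial_1b=\partial_2b=0$ gives $x_3=x_4=0$. Otherwise $x_3=x_4=0$ and $b_0$ has a multiple root. This is not the case, since $s^3+s^2+s-1$ has distinct nonzero roots.

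As $b\in\m^{[3]}$, we have $f^2\in\m^{[3]}$. By \eqref{prod}, we may take $\xi_2=2f^3\Delta(f)F^2(\varepsilon)$, provided that $f^5\Delta(f)\in\m^{[9]}$. We compute modulo $\m^{[9]}$. From $b^3\equiv0$ and $\Delta(f)=y^4b+y^2b^2+\Delta(b)$, we get
\[
f^5\Delta(f)\equiv y^6(2y^2+b)\,b\Delta(b).
\]
The ideal $\m^{[9]}$ contains $M^2$, $M'^2$ and all forms of degree $18$ in $x_1,x_2$. Hence
\[
\Delta(b)\equiv b_0^2(M+M')+2b_0MM',\qquad b\Delta(b)\equiv b_0^2MM'.
\]
All exponents in $b_0^2$ are even, so only its term $x_1^6x_2^6$ can contribute. The coefficient of that term is $2(1-1)=0$. Thus $\hgt(X)=3$.
\end{example}

\begin{example}[$g=3$, $p=2$, height $3$]\label{e3}
Let
\[
f:=x_1^4+x_1x_2^3+x_2x_3^3+x_3x_4^3+x_4x_5^3.
\]
The equations $\partial_1f=\dots=\partial_4f=f=0$ successively give $x_2=\dots=x_5=x_1=0$. We have $f\in\m^{[2]}$. A product of three terms of $f$ has the factor $x_1^4$, or two equal factors, or two consecutive factors. In each case it lies in $\m^{[4]}$. Hence $f\Delta(f)\in\m^{[4]}$, and $\xi_2=\Delta(f)F^2(\varepsilon)$ shows that $\hgt(X)=3$.
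\end{example}

\begin{example}[$g=4$, $p=2$, height $3$]\label{e4}
We use coordinates $u_i,v_i$ $(1\leq i\leq3)$ on $\P^5$. Choose six elements $\lambda_i,\mu_i\in k$ which, together with $1$, are linearly independent over $\mathbb F_2$. Set
\[
P_i:=u_iv_i,\qquad Q_i:=P_i+\lambda_iu_i^2+\mu_iv_i^2,\qquad G_i:=P_i(u_i+v_i),
\]
and let $X$ be defined by $Q:=\sum Q_i$ and $G:=\sum G_i$. The gradient of $G$ is obtained by squaring the entries of the gradient of $Q$. The two are therefore dependent only at the points of $\P^5(\mathbb F_2)$, and $Q$ vanishes at none of these. So $X$ is smooth.

Here $I_1=(QG,Q^2,G^2)\subset\m^{[2]}$ and $G^2\in\m^{[4]}$. In view of \eqref{prod}, we look for $\xi_2$ of the form
\[
\xi_2=Q^2\Delta(G)F^2(\varepsilon)+F(\zeta),\qquad\deg\zeta=-7.
\]
Every such element is killed by $Q^2$ and $G^2$. It remains to arrange $QG\xi_2=0$.

We have $\Delta(G)=\sum P_i^3+\sum_{i<j}G_iG_j$. Modulo $\m^{[4]}$, forms of degree $>6$ in $u_i,v_i$ vanish, and
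\[
G_i^2\equiv0,\qquad Q^2\equiv\textstyle\sum P_i^2,\qquad Q_iP_i^2\equiv P_i^3,\qquad Q_iG_i\equiv P_i^2\ell_i,
\]
where $\ell_i:=(1+\lambda_i)u_i+(1+\mu_i)v_i$. Summing over the permutations $(i,j,l)$ of $(1,2,3)$, we obtain
\[
Q^3G\Delta(G)\equiv Q\sum G_iP_j^3P_l^2\equiv(P_1P_2P_3)^2\sum\ell_iP_j\pmod{\m^{[4]}},
\]
because the terms $G_iP_j^3P_l^3$ cancel in pairs. Hence
\[
Q^3G\Delta(G)F^2(\varepsilon)=Q\ell F(\varepsilon),\qquad\ell:=\ell_1+\ell_2+\ell_3.
\]
Finally, $GF(\varepsilon/u_i)=v_iF(\varepsilon)$ and $GF(\varepsilon/v_i)=u_iF(\varepsilon)$. We can thus choose $\zeta$ with $GF(\zeta)=\ell F(\varepsilon)$. Then $QG\xi_2=0$, and $\hgt(X)=3$.
\end{example}

\end{document}
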